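# The optimal constant in the Wasserstein indeterminacy estimate on CD(K,∞) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bounded integrable function $f\neq0$ with zero mean on a $\mathsf{CD}(0,\infty)$ space satisfies
$$W_1(f^+m,f^-m)\,\mathrm{Per}(\{f>0\})\ \ge\ \frac{\|f\|_1^2}{4\|f\|_\infty},$$
and that $1/4$ is optimal. We assume no non-branching, no dimension bound, no local compactness and no regularity of $f$. For negative curvature we obtain an estimate that does not involve the diameter and has the optimal exponential rate. On essentially non-branching $\mathsf{CD}(K,N)$ spaces we determine the best constant for every $K$, $N$ and diameter. The main new tool is that $\mathsf{CD}(K,\infty)$ implies midpoint convexity of the entropy for $W_p$, $1<p<2$, even when geodesics branch.

## 1. Introduction

### Setting

Let $(X,d)$ be complete and separable, with diameter $D\le\infty$. Let $m$ be a Borel measure with full support that is finite on bounded sets. For measures of equal finite mass, $W_p^p$ is the least value of $\int d^p\,d\pi$ over couplings $\pi$. The perimeter is
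$$\mathrm{Per}(E)=\inf\Big\{\liminf_n\int|\nabla v_n|\,dm:\ v_n\text{ locally Lipschitz},\ v_n\to\chi_E\text{ in }L^1_{\rm loc}\Big\},$$
where $|\nabla v|$ is the slope. Put $\mathrm{Ent}(\rho m)=\int\rho\log\rho\,dm$, and $\mathrm{Ent}=+\infty$ on measures that are not absolutely continuous. Write $K^-=\max(-K,0)$.

We use $\mathsf{CD}(K,\infty)$ only in the following form. Any two measures $\nu_0,\nu_1$ of equal mass, with bounded supports and bounded densities, are joined by a $W_2$-geodesic satisfying
$$\mathrm{Ent}(\nu_t)\le(1-t)\mathrm{Ent}(\nu_0)+t\,\mathrm{Ent}(\nu_1)-\tfrac K2t(1-t)W_2^2(\nu_0,\nu_1).\tag{CD}$$
All $\mathsf{CD}(K,N)$ and $\mathsf{RCD}(K,\infty)$ spaces have this property.

Throughout, $f\ne0$ is integrable with $\int f\,dm=0$. The set $E$ is any Borel set with $f\ge0$ on $E$ and $f\le0$ off $E$, for example $E=\{f>0\}$. We write
$$W=W_1(f^+m,f^-m),\qquad P=\mathrm{Per}(E),\qquad \ell=2W/\|f\|_1,$$
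and assume $W<\infty$. Thus $\ell\in(0,D]$ is the mean transport distance. An *indeterminacy estimate* is an inequality
$$W\,P\ \ge\ C\,\frac{\|f\|_1^2}{\|f\|_\infty}.\tag{1}$$

### Previous results

Steinerberger [St] proved (1) in dimension two, with the length of the zero set in place of $P$. Sagiv–Steinerberger [SS] and Carroll–Massaneda–Ortega-Cerdà [CMO] obtained higher-dimensional versions with worse exponents. The problem of finding the best constant, already in dimension two, is posed in [CMO]. The best results I know of are the following.

* **Cavalletti–Farinelli** [CF, Theorem 1.1] prove (1) with $C=\frac18e^{-K^-D^2/2}$. The space is essentially non-branching and $\mathsf{CD}(K,N)$, and $f$ is continuous or Sobolev. They also treat essentially non-branching $\mathsf{CD}(K,\infty)$ spaces that satisfy a measure contraction property.
* **De Ponti–Farinelli** [DF, Theorem 1.1] treat $\mathsf{RCD}(K,\infty)$ spaces of finite measure. They obtain $C=\sqrt\pi/(27\sqrt2)\approx0.046$ for $K\ge0$. For $K<0$ they obtain $C=(1-(2\pi)^{-1/4})\,h_X/(8h_X+2\sqrt{|K|})$, where $h_X$ is the Cheeger constant. They note that neither their method nor localization is available on general $\mathsf{CD}(K,\infty)$ spaces.
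* **Du–Sagiv** [DS] find the optimal constant $1/4$, and its $W_p$ analogue, on the interval and the circle.

### New results

**Theorem 1.** On every $\mathsf{CD}(K,\infty)$ space, every bounded $f$ as above satisfies
$$W\,P\ \ge\ \frac14\,e^{-K^-\ell^2/8}\,\frac{\|f\|_1^2}{\|f\|_\infty}.\tag{2}$$
The factor $1/4$ cannot be increased on any smooth weighted manifold or convex body, even for continuous $f$ and $E=\{f>0\}$. For $K<0$, the number $1/8$ in the exponent cannot be decreased in the class of $\mathsf{CD}(K,\infty)$ spaces, whatever positive constant replaces $1/4$.

In particular, the best constant in the problem of [CMO] is $1/4$, on the cube of any dimension.

In the setting of [CF, Theorem 1.1] we can solve the problem exactly. For $1<N<\infty$ let $\kappa=K/(N-1)$. Let $c_\kappa,s_\kappa$ solve $u''+\kappa u=0$ with $(u(0),u'(0))=(1,0)$ and $(0,1)$ respectively. Put
$$\omega=c_\kappa^{N-1},\qquad V(r)=\int_0^r\omega(s)\,ds .$$

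**Theorem 2.** Let $X$ be essentially non-branching and $\mathsf{CD}(K,N)$. Suppose that $f$ is bounded, $|f|m$ has finite first moment, and $P<\infty$. Then there is a unique finite $r\in(0,D/2]$ with $\|f\|_1=2\|f\|_\infty P\,V(r)$, and
$$W\ \ge\ 2\|f\|_\infty P\int_0^r s\,\omega(s)\,ds .\tag{3}$$
Equality is possible for every $r$. The best constant in (1) over these spaces is $1/4$ if $K\ge0$. If $K<0$ and $D<\infty$, it is
$$\frac{1}{2V(D/2)^2}\int_0^{D/2}s\,\omega(s)\,ds .$$

Theorem 1 rests on the next result. Fix $p\in(1,2)$. A *midpoint plan* between $\mu_0$ and $\mu_1$ is a measure $\theta$ on triples $(x,z,y)$ such that the $(x,y)$-marginal is a $W_p$-optimal coupling of $\mu_0,\mu_1$, and $d(x,z)=d(z,y)=\frac12d(x,y)$ almost everywhere. Its $z$-marginal is denoted $\theta^z$.

**Theorem 3.** Let $X$ be $\mathsf{CD}(K,\infty)$ and $1<p<2$. Let $\mu_0,\mu_1$ have equal mass, bounded supports and bounded densities. Then some midpoint plan satisfies
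$$\mathrm{Ent}(\theta^z)\le\tfrac12\mathrm{Ent}(\mu_0)+\tfrac12\mathrm{Ent}(\mu_1)-\tfrac K8\int d(x,y)^2\,d\theta .$$

Independence of the curvature-dimension condition from the transport exponent was proved in [ACCMS] for finite $N$ under non-branching assumptions. The proof there uses localization. Ours is different and needs neither assumption.

## 2. Proof of Theorem 3

We write $d^p$ as a quadratic cost with a free travel time, and discretize that time. We apply (CD) separately to each travel time. We then show that the entropy created by overlaps of these classes in the middle is controlled by their overlaps at the ends. The use of both the floor and the ceiling midpoint is borrowed from the discrete Prékopa–Leindler inequality [KL] and its entropic form [GRST].

### Mixing entropy

For finite measures $\alpha_1,\dots,\alpha_J$ with sum $\alpha$, set
$$H(\alpha_\bullet)=H(\alpha_1,\dots,\alpha_J)=-\sum_n\int\log\frac{d\alpha_n}{d\alpha}\,d\alpha_n\ \in[0,\alpha(X)\log J].$$
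This is the conditional entropy of the label $n$ given the point. For two measures with densities $a,b$, it is the integral of
$$(a+b)\log(a+b)-a\log a-b\log b.$$
This function is concave, $1$-homogeneous, nondecreasing in each variable, and zero when $ab=0$. We use four properties.

* **(H1)** $\mathrm{Ent}(\alpha)=\sum_n\mathrm{Ent}(\alpha_n)+H(\alpha_\bullet)$ when the $\mathrm{Ent}(\alpha_n)$ are finite.
* **(H2)** $H(\alpha_\bullet)=\sum_{n<J}H(\alpha_n,\sum_{i>n}\alpha_i)$, by telescoping.
* **(H3)** If $\alpha_n\perp\alpha_{n'}$ whenever $|n-n'|\ge2$, then $H(\alpha_\bullet)=\sum_{n<J}H(\alpha_n,\alpha_{n+1})$. This follows from (H2).
* **(H4)** $H(\alpha_1,\alpha_2)$ is nondecreasing in $\alpha_2$. By Jensen's inequality, $H(\alpha_1Q,\alpha_2Q)\ge H(\alpha_1,\alpha_2)$ for every Markov kernel $Q$.

### Step 1: a discrete problem

By scaling, assume that $\mu_0,\mu_1$ are probability measures. Let $R$ be the diameter of the union of their supports. Put $b=p/(2-p)>1$ and $\phi(\tau)=\tau^b/b$. Then $\phi$ is strictly convex, and
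$$\frac{r^2}\tau+\phi(\tau)\ge\frac2p\,r^p,\qquad\text{with equality at }\tau=r^{2-p}.\tag{4}$$

Fix $\varepsilon>0$ and an integer $J\ge2+R^{2-p}/\varepsilon$. Consider families $\eta=(\eta_n)_{n=1}^J$, where $\eta_n$ is a finite measure on chains $(x_0,\dots,x_n)\in X^{n+1}$. Let $\nu_{n,j}$ be the $x_j$-marginal of $\eta_n$, and put $\alpha_n=\nu_{n,0}$ and $\beta_n=\nu_{n,n}$. Subject to $\sum\alpha_n=\mu_0$ and $\sum\beta_n=\mu_1$, we minimize
$$A(\eta)=\sum_n\int\Big[\frac1\varepsilon\sum_{j=1}^nd(x_{j-1},x_j)^2+\phi(n\varepsilon)\Big]d\eta_n .$$

The triangle and Cauchy–Schwarz inequalities give
$$A(\eta)\ge\sum_n\Big[\frac{W_2^2(\alpha_n,\beta_n)}{n\varepsilon}+\phi(n\varepsilon)\,\alpha_n(X)\Big].\tag{5}$$
For given $(\alpha_n,\beta_n)$, equality is attained as follows. Let $\nu_{n,j}$ be the point at time $j/n$ of a geodesic from $\alpha_n$ to $\beta_n$ satisfying (CD), and glue $W_2$-optimal couplings of consecutive measures. Call such a family *good*. In a good family, equality in (5) forces $(x_0,x_n)$ to be $W_2$-optimally coupled under $\eta_n$, and
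$$d(x_i,x_j)=\frac{|i-j|}n\,d(x_0,x_n)\qquad\eta_n\text{-a.e.}\tag{6}$$

The splittings $(\alpha_n,\beta_n)_n$ of $\mu_0,\mu_1$ with $\alpha_n(X)=\beta_n(X)$ form a weakly compact set. The right side of (5) is lower semicontinuous on it. So the minimum $A_\varepsilon$ of $A$ is attained. Splitting a $W_p$-optimal coupling according to $n=\lfloor d(x,y)^{2-p}/\varepsilon\rfloor+1$ and using the equality case of (4), we get
$$\limsup_{\varepsilon\to0}A_\varepsilon\le\tfrac2pW_p^p(\mu_0,\mu_1).\tag{7}$$

Among all minimizers, choose one for which $H(\alpha_\bullet)+H(\beta_\bullet)$ is within $\varepsilon$ of its supremum. Replace it by a good family $\eta$ with the same $\alpha_n,\beta_n$. Set
$$\nu_n^-=\nu_{n,\lfloor n/2\rfloor},\qquad\nu_n^+=\nu_{n,\lceil n/2\rceil},\qquad\nu^\pm=\sum_n\nu_n^\pm .$$

### Step 2: only neighbouring classes overlap

We claim that $\nu_{n,j}\perp\nu_{n',j'}$ whenever $j<j'$ and $n-j<n'-j'$.

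Suppose instead that a nonzero measure $\xi$ lies below both. Take the parts
$$\frac{d\xi}{d\nu_{n,j}}(x_j)\,\eta_n\qquad\text{and}\qquad\frac{d\xi}{d\nu_{n',j'}}(x_{j'})\,\eta_{n'}.$$
Cut their chains at positions $j$ and $j'$. Exchange the tails by gluing along the common marginal $\xi$. This preserves the constraints and the total of the squared steps.

The new chains have $j+n'-j'$ and $j'+n-j$ steps. These two numbers lie strictly between $n$ and $n'$, and their sum is $n+n'$. By strict convexity of $\phi$, the value of $A$ strictly decreases. This contradiction proves the claim.

In particular, $\nu_n^-\perp\nu_{n'}^-$ and $\nu_n^+\perp\nu_{n'}^+$ for $n'\ge n+2$. Put $k_n=\lceil n/2\rceil$. Checking both parities of $n$ shows that the pairs $(\nu_n^-,\nu_{n+1}^-)$ and $(\nu_n^+,\nu_{n+1}^+)$ are, in some order,
$$(\nu_{n,k_n},\nu_{n+1,k_n})\qquad\text{and}\qquad(\nu_{n,n-k_n},\nu_{n+1,n+1-k_n}).$$
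By (H3),
$$H(\nu^-_\bullet)+H(\nu^+_\bullet)=\sum_{n<J}H(\nu_{n,k_n},\nu_{n+1,k_n})+\sum_{n<J}H(\nu_{n,n-k_n},\nu_{n+1,n+1-k_n}).\tag{8}$$

### Step 3: moving the overlap to the ends

We show that the first sum in (8) is at most $H(\alpha_\bullet)+\varepsilon$.

Modify a copy of $\eta$ in stages $n=1,\dots,J-1$. At stage $n$, let $k=k_n$. Add the $(x_0,\dots,x_k)$-marginals of the current $\eta_n$ and $\eta_{n+1}$, and disintegrate the sum with respect to $x_k$. This gives a Markov kernel from $x_k$ to $(x_0,\dots,x_{k-1})$. In both $\eta_n$ and $\eta_{n+1}$, discard $(x_0,\dots,x_{k-1})$ and resample it from this kernel.

This operation preserves the sum of the two $(x_0,\dots,x_k)$-marginals. It also preserves the $(x_k,x_{k+1},\dots)$-marginal of each of the two measures. Hence it preserves $A$, every $\beta_i$, and $\alpha_n+\alpha_{n+1}$. The final family is therefore a minimizer, with end marginals $\alpha'_n$ and $\beta_n$. By the choice made in Step 1,
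$$H(\alpha'_\bullet)\le H(\alpha_\bullet)+\varepsilon .$$

The sequence $k_n$ is nondecreasing, so the stages before $n$ change only coordinates of index less than $k_n$. Just after stage $n$, the initial marginals of classes $n$ and $n+1$ are thus $\nu_{n,k_n}Q_n$ and $\nu_{n+1,k_n}Q_n$, for one Markov kernel $Q_n$. Later stages change neither the initial marginal of class $n$ nor the sum of those of the classes $i>n$. So
$$\alpha'_n=\nu_{n,k_n}Q_n,\qquad\sum_{i>n}\alpha'_i\ge\nu_{n+1,k_n}Q_n .$$
By (H2) and (H4),
$$H(\alpha'_\bullet)\ge\sum_{n<J}H(\nu_{n,k_n},\nu_{n+1,k_n}).$$
This proves the bound on the first sum.

The same argument, applied to the original $\eta$ with all chains reversed, bounds the second sum in (8) by $H(\beta_\bullet)+\varepsilon$. Hence
$$H(\nu^-_\bullet)+H(\nu^+_\bullet)\le H(\alpha_\bullet)+H(\beta_\bullet)+2\varepsilon.\tag{9}$$

### Step 4: passing to the limit

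Let $t_n=\lfloor n/2\rfloor/n$. Applying (CD) at times $t_n$ and $1-t_n$ gives
$$\mathrm{Ent}(\nu_n^-)+\mathrm{Ent}(\nu_n^+)\le\mathrm{Ent}(\alpha_n)+\mathrm{Ent}(\beta_n)-Kt_n(1-t_n)W_2^2(\alpha_n,\beta_n).$$
Sum over $n$, add (9), and use (H1):
$$\mathrm{Ent}(\nu^-)+\mathrm{Ent}(\nu^+)\le\mathrm{Ent}(\mu_0)+\mathrm{Ent}(\mu_1)+2\varepsilon-K\sum_nt_n(1-t_n)W_2^2(\alpha_n,\beta_n).$$
Define
$$\theta_\varepsilon=\frac12\sum_n\Big[(x_0,x_{\lfloor n/2\rfloor},x_n)_\#\eta_n+(x_0,x_{\lceil n/2\rceil},x_n)_\#\eta_n\Big].$$
Then $\theta_\varepsilon^z=\frac12(\nu^-+\nu^+)$. By convexity of the entropy and (6),
$$\mathrm{Ent}(\theta^z_\varepsilon)\le\tfrac12\mathrm{Ent}(\mu_0)+\tfrac12\mathrm{Ent}(\mu_1)+\varepsilon-\tfrac K2\int d(x,z)\,d(z,y)\,d\theta_\varepsilon.\tag{10}$$
By (4) and (6), we also have $d(x,z)+d(z,y)=d(x,y)$ almost everywhere, and
$$\frac2p\int d(x,y)^p\,d\theta_\varepsilon\le A_\varepsilon,\qquad\int\big(d(x,z)-d(z,y)\big)^2d\theta_\varepsilon\le\varepsilon A_\varepsilon.\tag{11}$$

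The measures $\theta_\varepsilon^z$ are concentrated on a fixed closed bounded set, on which $m$ is finite. By (10) their densities are uniformly integrable, so they are tight. The other two marginals of $\theta_\varepsilon$ are fixed. Hence $\theta_\varepsilon$ converges weakly to some $\theta$ along a sequence $\varepsilon\to0$.

By (7) and (11), $\theta$ is a midpoint plan. The required inequality follows from (10) and lower semicontinuity of the entropy. ∎

## 3. Geodesics with bounded density

Passing from entropy convexity to density bounds by minimizing the excess mass is an idea of Rajala [Ra]. See [GN] for other exponents. We need a weighted version, and we prove it by a minimax argument.

Midpoint plans between two given measures form a convex, weakly closed set. A restriction of a midpoint plan is a midpoint plan between its own end marginals. Replacing that restriction by another midpoint plan with the same end marginals again gives a midpoint plan.

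**Lemma 4.** Let $\mu_0,\mu_1$ be probability measures with bounded supports on a $\mathsf{CD}(K,\infty)$ space. Let $U_0,U_1,U$ be bounded Borel functions with $\mu_i\le e^{U_i}m$. Suppose that, for every midpoint plan,
$$U(z)\ge\tfrac12U_0(x)+\tfrac12U_1(y)-\tfrac K8d(x,y)^2\quad\text{a.e.}\tag{12}$$
Then some midpoint plan satisfies $\theta^z\le e^Um$.

*Proof.* Let $\sigma$ be the restriction of $e^Um$ to a closed bounded set containing all midpoints between the two supports. Let $\mathcal C\subset L^1(\sigma)$ be the set of densities of those $\theta^z$ that are absolutely continuous. It is convex, and it is nonempty by Theorem 3. Put
$$\delta=\inf_{\rho\in\mathcal C}\int(\rho-1)_+\,d\sigma .$$
If $\delta=0$, a minimizing sequence of plans is tight, and any weak limit satisfies $\theta^z\le\sigma$. So suppose $\delta>0$.

The set $\{0\le g\le1\}\subset L^\infty(\sigma)$ is convex and weak\* compact. By the minimax theorem, it contains a $g$ with
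$$\int g(\rho-1)\,d\sigma\ge\delta\qquad\text{for all }\rho\in\mathcal C.\tag{13}$$
Let $0<s<\min(\delta,\frac12)$ and $S=\{g>1-s\}$. Choose a midpoint plan with $\theta^z=\rho\sigma$ and $\int(\rho-1)_+d\sigma\le\delta+s^2$. Subtracting (13) gives
$$\int\big[(1-g)(\rho-1)_++g(1-\rho)_+\big]d\sigma\le s^2 .$$
Hence $\int_{S^c}(\rho-1)_+d\sigma+\int_S(1-\rho)_+d\sigma\le s$. It follows that
$$a:=\int_S\rho\,d\sigma\ \ge\ \sigma(S)+\delta-s\ \ge\ \sigma(\{g=1\})+\delta-s.\tag{14}$$

Let $\theta'$ be the restriction of $\theta$ to $\{z\in S\}$. Apply Theorem 3 to its end marginals $\mu_0',\mu_1'$. This gives a plan $\tilde\theta$ of mass $a$, with $\tilde\theta^z=\tilde\rho\sigma$. The measure $\theta-\theta'+\tilde\theta$ is a midpoint plan between $\mu_0$ and $\mu_1$, so (12) holds $\tilde\theta$-a.e. Since $\mathrm{Ent}(\mu'_i)\le\int U_i\,d\mu_i'$, we obtain
$$\int\tilde\rho\log\tilde\rho\,d\sigma=\mathrm{Ent}(\tilde\theta^z)-\int U\,d\tilde\theta^z\le0 .$$

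Next apply (13) to $\rho-\rho\chi_S+\tilde\rho$, and use $\int g(\rho-1)d\sigma\le\delta+s^2$. This gives
$$\int g\tilde\rho\,d\sigma\ge\int_Sg\rho\,d\sigma-s^2\ge(1-s)a-s^2 .$$
As $a\le1$, it follows that $\int(1-g)\tilde\rho\,d\sigma\le2s$.

Finally, integrate the elementary inequality $\tilde\rho\le\tilde\rho\log\tilde\rho-w\tilde\rho+e^w$ with $w=-(1-g)/\sqrt s$:
$$a\le2\sqrt s+\int e^{-(1-g)/\sqrt s}\,d\sigma .$$
As $s\to0$, the right side tends to $\sigma(\{g=1\})$. This contradicts (14). ∎

For a constant-speed geodesic $\gamma:[0,1]\to X$, write $L(\gamma)=d(\gamma_0,\gamma_1)$ and $e_t(\gamma)=\gamma_t$.

**Proposition 5.** Let $X$ be $\mathsf{CD}(K,\infty)$ and $1<p<2$. Let $\mu_0,\mu_1\le\Lambda m$ be compactly supported probability measures. There is a probability measure $\Pi$ on constant-speed geodesics whose endpoints form a $W_p$-optimal coupling of $\mu_0,\mu_1$, and such that
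$$(e_t)_\#\big(e^{Kt(1-t)L^2/2}\,\Pi\big)\le\Lambda m\qquad\text{for all }t\in[0,1].\tag{15}$$

*Proof.* Take a convex combination, with positive weights, of a dense sequence of optimal couplings. It is optimal, so its support $\Gamma$ is $d^p$-cyclically monotone. Moreover, $\Gamma$ is compact and carries every optimal coupling.

Fix $t\in(0,1)$. Call $z$ a *$t$-point* of $(x,y)\in\Gamma$ if $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)\,d(x,y)$. Suppose $z$ is a $t$-point of two pairs, at distances $L$ and $L'$. Cyclical monotonicity and the triangle inequality give
$$L^p+L'^p\le\big(tL+(1-t)L'\big)^p+\big(tL'+(1-t)L\big)^p .$$
By strict convexity, $L=L'$. Denote this common value by $L_t(z)$. Since $\Gamma$ is compact, the set of $t$-points is closed and $L_t$ is continuous on it. Extend $L_t$ by zero, and put
$$U_t=\log\Lambda-\tfrac K2t(1-t)L_t^2,\qquad U_0=U_1=\log\Lambda .$$

By induction on $k$, we construct boundedly supported measures $\mu_t\le e^{U_t}m$ for $t\in2^{-k}\mathbb Z\cap[0,1]$, with consecutive measures at distance $2^{-k}W_p(\mu_0,\mu_1)$.

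Given level $k$, glue arbitrary midpoint plans between consecutive measures. This produces a random chain $(x_t)$ indexed by level $k+1$. Each of its steps has $L^p$ norm $2^{-k-1}W_p(\mu_0,\mu_1)$. Equality must therefore hold in the triangle and Minkowski inequalities. So, almost surely,
$$(x_0,x_1)\in\Gamma,\qquad d(x_s,x_t)=|s-t|\,d(x_0,x_1).$$
In particular $L_t(x_t)=d(x_0,x_1)$ for $0<t<1$. For consecutive $s,t$ of level $k$ and $r=(s+t)/2$, this yields
$$U_r(x_r)=\tfrac12U_s(x_s)+\tfrac12U_t(x_t)-\tfrac K8d(x_s,x_t)^2 .$$
The midpoint plans were arbitrary, so Lemma 4 applies and provides $\mu_r$.

The dyadic family extends to a $W_p$-geodesic. By Lisini's theorem [Li], every $W_p$-geodesic ($p>1$) over a complete separable space has the form $(e_t)_\#\Pi$, where $\Pi$ is concentrated on constant-speed geodesics and has optimally coupled endpoints.

For dyadic $t\in(0,1)$ we have $L(\gamma)=L_t(\gamma_t)$ almost surely. So (15) is exactly the bound $\mu_t\le e^{U_t}m$. It extends to all $t$ by testing against nonnegative bounded continuous functions with bounded support. ∎

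## 4. Proof of (2), and consequences

Let $\Phi(r)=r^{-1}e^{-K^-r^2/8}$. This function is decreasing. It is also convex: with $a=K^-/8$,
$$\Phi''(r)=(2r^{-3}+2ar^{-1}+4a^2r)\,e^{-ar^2}>0.$$

**Proposition 6.** Let $X$ be $\mathsf{CD}(K,\infty)$ and $E\subset X$ Borel. Let $\mu_0\le\Lambda m|_E$ and $\mu_1\le\Lambda m|_{X\setminus E}$ have equal mass $M\in(0,\infty)$, with $W_1(\mu_0,\mu_1)<\infty$. Then
$$\Lambda\,\mathrm{Per}(E)\ge M\,\Phi\big(W_1(\mu_0,\mu_1)/M\big).$$

*Proof.* First suppose the supports are compact, and normalize $M=1$. Take $\Pi$ from Proposition 5. Almost surely $\gamma_0\in E$ and $\gamma_1\notin E$, so $L>0$. For locally Lipschitz $v$,
$$|v(\gamma_0)-v(\gamma_1)|\le L\int_0^1|\nabla v|(\gamma_t)\,dt .$$
Since $L\Phi(L)\le e^{Kt(1-t)L^2/2}$, the bound (15) gives
$$\int\Phi(L)\,|v(\gamma_0)-v(\gamma_1)|\,d\Pi\le\Lambda\int|\nabla v|\,dm .$$
Apply this to a sequence as in the definition of $\mathrm{Per}(E)$. Pass to a subsequence that realizes the lower limit and converges a.e. on the two supports. Fatou's lemma, followed by the Jensen and Hölder inequalities, gives
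$$\Lambda\,\mathrm{Per}(E)\ge\int\Phi(L)\,d\Pi\ge\Phi\Big(\int L\,d\Pi\Big)\ge\Phi\big(W_p(\mu_0,\mu_1)\big).$$
If $R$ is the diameter of the union of the supports, then $W_p^p\le R^{p-1}W_1$. Letting $p\downarrow1$ proves the claim.

In general, restrict a $W_1$-optimal coupling to compact sets carrying mass $M_j\to M$. The compact case gives $\Lambda\,\mathrm{Per}(E)\ge M_j\Phi(W_1(\mu_0,\mu_1)/M_j)$. Let $j\to\infty$. ∎

Taking $\mu_0=f^+m$, $\mu_1=f^-m$, $M=\|f\|_1/2$ and $\Lambda=\|f\|_\infty$ proves (2). Optimality is shown in Section 6.

**Corollary 7.** Let $X$ be $\mathsf{CD}(K,\infty)$, and let $f$ be bounded except in (c).

**(a)** If $K\ge0$ and $1\le p<\infty$, then
$$W_p(f^+m,f^-m)\,P\ge2^{-1-1/p}\,\|f\|_1^{1+1/p}/\|f\|_\infty .$$
This is the optimal constant found in [DS] for the interval.

**(b)** If $m(X)<\infty$ and $h_X>0$, then (1) holds with $C=h_X/(4h_X+\sqrt{2K^-})$. This exceeds the constant of [DF] for every $K$.

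**(c)** If $f\in L^q$ with $1<q<\infty$, and $q'=q/(q-1)$, then
$$WP\ge4^{-1-q'}e^{-K^-\ell^2/2}\,\|f\|_1^{1+q'}/\|f\|_q^{q'} .$$

**(d)** If $X$ is a compact $\mathsf{RCD}(K,N)$ space and $-\Delta f=\lambda f$ with $\lambda>0$ and $\lambda\ge K^-$, then
$$\mathrm{Per}(\{f>0\})\ge\frac{e^{-8NK^-/\lambda}}{16}\sqrt{\frac\lambda N}\;\frac{\|f\|_1}{\|f\|_\infty}.$$
This removes the logarithmic loss in [CF, Theorem 1.3].

*Proof.* Write $M=\|f\|_1/2$. We may assume $P<\infty$.

(a) By Hölder's inequality, $W_p\ge M^{1/p-1}W$.

(b) Put $x=M/(\|f\|_\infty P)$ and $a=\sqrt{K^-/8}$. Then $x\le\min\{m(E),m(X\setminus E)\}/P\le1/h_X$. Inequality (2) reads $x\le\ell e^{a^2\ell^2}$.

If $a\ell<1$, then $e^{a^2\ell^2}\le(1-a\ell)^{-1}$, and so $\ell\ge x/(1+ax)$. If $a\ell\ge1$, this last bound is trivial. Hence
$$\frac{WP\|f\|_\infty}{\|f\|_1^2}=\frac{\ell}{4x}\ge\frac1{4(1+a/h_X)} .$$

(c) Let $\Lambda=(4\|f\|_q^q/\|f\|_1)^{1/(q-1)}$. Restrict an optimal coupling to the pairs with $|f(x)|,|f(y)|\le\Lambda$. The discarded mass is at most $\int_{\{|f|>\Lambda\}}|f|\,dm\le M/2$. Proposition 6 gives $\Lambda P\ge\frac M2\Phi(2\ell)$, which is the claim.

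(d) The contraction estimate [EKS, Theorem 3], with one of its two times sent to $0$, gives
$$W_2(e^{t\Delta}\mu,\mu)^2\le2Nt\,e^{2K^-t/3}$$
for probability measures $\mu$. Apply this to $f^\pm m/M$. Since $W$ is the Kantorovich–Rubinstein norm of $f$, and $f-e^{t\Delta}f=(1-e^{-\lambda t})f$, we get
$$(1-e^{-\lambda t})\,W\le\sqrt{2Nt}\;e^{K^-t/3}\|f\|_1 .$$
Taking $t=1/\lambda$ gives $W\le4\sqrt{N/\lambda}\,\|f\|_1$. Insert this into (2). ∎

## 5. The exact inequality on essentially non-branching spaces

A $\mathsf{CD}(K,N)$ density $h$ on an interval $I$ is continuous and positive in the interior. The function $u=h^{1/(N-1)}$ satisfies $u''+\kappa u\le0$ in distributions. If $\kappa>0$, both $|I|$ and $D$ are at most $\pi/\sqrt\kappa$.

**Lemma 8.** Let $h$ be such a density, with $0$ interior to $I$ and $h(0)=1$. If $[-a,b]\subset I$ and $\int_{-a}^0h=\int_0^bh=v$, then $v\le V((a+b)/2)$.

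*Proof.* By Sturm comparison, $u\le\psi:=c_\kappa+\zeta s_\kappa$ on $I$, where $\zeta$ is a one-sided derivative of $u$ at $0$. After a reflection we may assume $\zeta\ge0$.

For $0\le w<v$, define $A(w)<a$ and $B(w)<b$ by
$$\int_{-A}^0\psi^{N-1}=\int_0^B\psi^{N-1}=w .$$
Since $\zeta\ge0$, we have $A\ge B$. Put $S=(A+B)/2$ and $z=(B-A)/2\le0$.

We claim that $\psi(z)\le1$. For $\kappa\ge0$, this follows from $\psi(z)\le c_\kappa(z)$. For $\kappa<0$, use the identity
$$\psi(z+s)-\psi(z-s)=2\psi'(z)s_\kappa(s).$$
If $\psi'(z)<0$, then $[-A,z]$ carries more $\psi^{N-1}$-mass than $[z,B]$. This is impossible because $z\le0$. So $\psi'(z)\ge0$, and convexity of $\psi$ on $[-A,B]$ gives $\psi(z)\le\psi(0)=1$.

By convexity of $t\mapsto t^{1-N}$,
$$S'(w)=\frac{\psi(-A)^{1-N}+\psi(B)^{1-N}}2\ge\Big(\frac{\psi(-A)+\psi(B)}2\Big)^{1-N}=\big(c_\kappa(S)\psi(z)\big)^{1-N}\ge\frac1{\omega(S)} .$$
Hence $w\le V(S(w))\le V((a+b)/2)$. Let $w\uparrow v$. ∎

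*Proof of the lower bounds in Theorem 2.* Normalize $\|f\|_\infty=1$, and put $M=\|f\|_1/2$.

We use the localization theorem of Cavalletti–Mondino [CM], in the form given in [CF, §§2.2–2.3 and the proof of Theorem 4.1]. Outside a set on which $f=0$ a.e., the measure $m$ disintegrates as $\int m_\alpha\,dq(\alpha)$ along disjoint geodesics. Almost every $m_\alpha$ has a $\mathsf{CD}(K,N)$ density and satisfies $\int f\,dm_\alpha=0$. If $M_\alpha,W_\alpha,P_\alpha$ denote our quantities on these geodesics, then
$$M=\int M_\alpha\,dq,\qquad W=\int W_\alpha\,dq,\qquad P\ge\int P_\alpha\,dq .$$

Fix one geodesic, viewed as an interval with density $h$, on which $P_\alpha<\infty$ and $|f|\le1$ a.e. In its interior, $E$ agrees a.e. with a locally finite union of intervals. The set $\mathcal B$ of jump points of $\chi_E$ satisfies $\sum_{z\in\mathcal B}h(z)\le P_\alpha$.

Let $\pi$ be an optimal coupling of $f^+m_\alpha$ and $f^-m_\alpha$. Almost every pair $(x,y)$ is separated by a point of $\mathcal B$. Assign the pair to the leftmost such point. This splits $\pi$ as $\sum_z\pi_z$. Write the mass of $\pi_z$ as $h(z)v_z$.

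Under $\pi_z$, the distributions of $\min(x,y)$ and $\max(x,y)$ lie on opposite sides of $z$. Both have density at most $|f|h\le h$. For $w<v_z$ we can therefore define $a(w),b(w)$ by
$$\int_{z-a(w)}^zh=\int_z^{z+b(w)}h=w\,h(z).$$
Lemma 8 gives $w\le V((a(w)+b(w))/2)$, so $v_z\le V(D/2)$. Comparing quantiles, and then using Young's inequality, we get for every finite $r\in[0,D/2]$
$$\int|x-y|\,d\pi_z\ge h(z)\int_0^{v_z}(a+b)\,dw\ge2h(z)\int_0^{v_z}V^{-1}\ge2h(z)\Big(rv_z-\int_0^rV\Big).$$
Sum over $z$ and integrate in $\alpha$:
$$M\le P\,V(D/2),\qquad W\ge2rM-2P\int_0^rV .$$
By (2), $P>0$. So we may take $r=V^{-1}(M/P)$, and integration by parts gives (3).

With $v=V(r)$, inequality (3) reads
$$\frac{WP\|f\|_\infty}{\|f\|_1^2}\ge\frac1{2v^2}\int_0^vV^{-1}=\frac12\int_0^1\frac{V^{-1}(v\tau)}v\,d\tau .$$
For $K\ge0$ we have $V^{-1}(w)\ge w$, so the right side is at least $1/4$. It tends to $1/4$ as $r\to0$. For $K<0$ the function $V^{-1}$ is concave, so the right side is nonincreasing in $v$ and is smallest at $r=D/2$. This gives the stated constants. ∎

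## 6. Optimality

**Theorem 2.** The interval $[-D/2,D/2]$ with measure $\omega(s)\,ds$ is a non-branching $\mathsf{CD}(K,N)$ space. Take $f=\mathrm{sign}(s)\,\chi_{\{|s|<r\}}$ and $E=\{s>0\}$. Then
$$P=1,\qquad\|f\|_1=2V(r),\qquad W=2\int_0^rs\,\omega(s)\,ds,$$
so equality holds in (3). This $f$ can be approximated by continuous odd functions, bounded by $1$, that are positive exactly on $E$. The constants are therefore optimal in the original formulation of [CF] as well.

**The factor $1/4$ in Theorem 1.** In a smooth weighted manifold, or in the interior of a convex body, let $E$ be a small open ball with smooth boundary $\Sigma$. Let $dA$ be the weighted area measure on $\Sigma$, whose total mass is $P$.

Use normal coordinates $(\xi,s)$ near $\Sigma$, with $s>0$ in $E$. Then $dm=w(\xi,s)\,ds\,dA$ with $w(\xi,0)=1$. In the variable $y=\int_0^sw(\xi,s')\,ds'$, this becomes $dm=dy\,dA$.

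Let $\psi$ be continuous, odd, supported in $[-1,1]$ and nonnegative on $[0,1]$, with maximum $1$. Put $f_r=\psi(y/r)$. Transporting $(\xi,y)$ to $(\xi,-y)$ shows that, as $r\to0$,
$$\|f_r\|_1=2Pr\int_0^1\psi,\qquad W\le(2+o(1))\,Pr^2\int_0^1y\,\psi(y)\,dy .$$
So $\ell\to0$, and
$$\limsup_{r\to0}\frac{WP\|f_r\|_\infty}{\|f_r\|_1^2}\le\frac{\int_0^1y\,\psi(y)\,dy}{2\big(\int_0^1\psi\big)^2}.$$
The right side tends to $1/4$ as $\psi\uparrow1$ on $(0,1)$.

To arrange $E=\{f>0\}$, add to $f_r$ an arbitrarily small multiple of a continuous, compactly supported, mean-zero function that is positive exactly on $E$. On a compact space this function can be chosen to vanish exactly on $\Sigma$.

On the cube $[0,1]^n$, every continuous $f$ satisfies $\mathcal H^{n-1}(\{f=0\})\ge\mathrm{Per}(\{f>0\})$, with equality in these examples. So $1/4$ is also the best constant in the zero-set formulation of [St] and [CMO].

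**The exponent $1/8$ in Theorem 1.** For $K<0$, the interval $[-r,r]$ with density $e^{K^-s^2/2}$ is $\mathsf{CD}(K,\infty)$. For $f=\mathrm{sign}(s)$ we have $P=1$, $\ell\le2r$, and
$$M=\tfrac12\|f\|_1\sim\frac{e^{K^-r^2/2}}{K^-r}\qquad(r\to\infty).$$
Suppose (1) held with $C=c\,e^{-aK^-\ell^2}$ for some $c>0$ and $a\ge0$. Then $2r\ge4cMe^{-4aK^-r^2}$ for all $r$, which forces $a\ge1/8$.

This completes the proofs of Theorems 1 and 2. ∎
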